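\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{The Basic Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sheafproj}{\mathbf{Proj}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
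\newcommand{\tZ}{\widetilde{Z}}

\title{The Sharp Lefschetz Theorem for Degenerate Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which powers of the polarization embed all stable degenerations of abelian varieties of dimension $g$. For the limits of principally polarized abelian varieties, Alexeev and Nakamura proved that $\cL^n$ is very ample for $n\geqslant 2g+1$. We show that the optimal bound is $n\geqslant\max\{3,g-1\}$. For the stable semiabelic varieties in Alexeev's moduli spaces of arbitrary degree, the optimal bound is $n\geqslant\max\{3,g\}$. Both results hold in every characteristic. Moreover, we locate the threshold for each individual variety, up to an error of at most two, in terms of the lattice points of its periodic paving.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
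\subsection{Results and Motivations}
By the theorem of Lefschetz, the cube of an ample line bundle on an abelian variety is very ample. This paper is about what becomes of that theorem on the boundary of the moduli space.

\begin{Question}\label{question}
Let $(X,\cL)$ be a stable degeneration of polarized abelian varieties of dimension $g$. From which $n$ on is $\cL^n$ guaranteed to be very ample?
\end{Question}

The varieties in question come from Mumford's construction \cite{Mum72}. Each is glued from toric bundles over an abelian variety, according to a periodic paving $\sP$ of $\R^r$ by lattice polytopes. The integer $r\leqslant g$ is the toric rank. We call them \emph{degenerate abelian varieties} (Definition~\ref{dav}). They include the stable quasiabelian varieties of Alexeev--Nakamura \cite{AN} and the fibers over Olsson's compactification \cite{Ols}. In both cases $\sP$ is a Delaunay decomposition. They also include the varieties underlying the pairs in Alexeev's moduli space $\overline{\mathscr{AP}}_{g,d}$ \cite{Ale}, where $\sP$ is arbitrary and $X$ need not be smoothable.

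For the limits of principally polarized abelian varieties, Alexeev and Nakamura proved that $n\geqslant 2g+1$ suffices \cite{AN}. To our knowledge this is the best general bound in the literature. The bound $n\geqslant3$ is known in two related situations. Esteves proved it for compactified Jacobians of integral curves \cite{Est}. Nakamura proved it for a different limit, which may be nonreduced \cite{Nak}. At the other extreme, for a single toric variety of dimension $r\geqslant2$, the sharp bound is $n\geqslant r-1$, by Ewald--Wessels \cite{EW} and Liu--Trotter--Ziegler \cite{LTZ}.

A degenerate abelian variety is harder to embed than its toric pieces, because a theta function ties together all the monomials in one orbit of the period lattice.

\begin{example}\label{nodal}
Let $X$ be the nodal rational curve, with $\deg\cL=1$. The paving divides $\R$ into unit intervals. The two cotangent directions at the node are the monomials of weights $1$ and $-1$. These weights are congruent modulo $2$, so the two monomials occur in the same theta function of level $2$. Hence $\cL^2$ is not very ample, although it is very ample on the normalization.

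In dimension $5$ there is a Delaunay simplex of normalized volume $2$. It contributes six cotangent directions at the closed orbit whose weights are congruent modulo $3$. So on the corresponding principally polarized variety, $\cL^3$ is not very ample. See Sect.~\ref{examples}.
\end{example}

Our main result is the following. A paving is called symmetric if it is invariant under $x\mapsto p-x$ for every lattice point $p$. Every Delaunay decomposition is symmetric.

\begin{theorem}\label{main}
Let $(X,\cL)$ be a degenerate abelian variety of toric rank $r$ over an algebraically closed field, with paving $\sP$.
\begin{itemize}
\item[a)] The line bundle $\cL^n$ is very ample for all $n\geqslant\max\{3,r\}$.
\item[b)] If $\sP$ is symmetric, then $\cL^n$ is very ample for all $n\geqslant\max\{3,r-1\}$.
\end{itemize}
\end{theorem}

The constant $3$ is needed already for abelian varieties. The other two bounds cannot be lowered either, even for smoothable varieties.

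\begin{theorem}\label{sharp}
Over any algebraically closed field, there exist the following degenerate abelian varieties $(X,\cL)$ of dimension $g$.
\begin{itemize}
\item[a)] For every $g\geqslant4$, a limit of abelian varieties with $h^0(\cL)=g-1$, such that $\cL^{g-1}$ is not very ample.
\item[b)] For every $g\geqslant5$, a limit of principally polarized abelian varieties, with a Delaunay paving, such that $\cL^{g-2}$ is not very ample.
\end{itemize}
\end{theorem}

Therefore the answer to Question~\ref{question} is $\max\{3,g\}$ in general, and $\max\{3,g-1\}$ in the setting of \cite{AN}. In particular, the cube of the polarization is very ample on all the varieties of \cite{AN} exactly when $g\leqslant4$.

Theorem~\ref{main} comes from a statement about individual varieties. The height $h(\sP)\geqslant1$ measures how much the cells must be dilated around a vertex in order to contain the Hilbert bases of their tangent cones (Definition~\ref{height}).

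\begin{theorem}\label{criterion}
Let $(X,\cL)$ be a degenerate abelian variety with paving $\sP$, and let $n$ be a positive integer. If $n>h(\sP)+1$, then $\cL^n$ is very ample. If $n<h(\sP)$, it is not.
\end{theorem}

We sketch the proof. Write $\cL^n=(\cL^{n-1}\otimes P)\otimes(\cL\otimes P^{-1})$ for a general numerically trivial line bundle $P$. This device goes back to Lefschetz (see \cite[\S17]{MumAV}), and is used systematically by Pareschi--Popa \cite{PP}. It remains to separate a given subscheme of length two by $\cL^{n-1}\otimes P$. The values of the theta functions are Laurent polynomials in the parameters of $P$. Our observation is that a monomial valuation on these parameters picks out a single term of each relevant theta series. This removes the ties seen in Example~\ref{nodal} and reduces the problem to one affine toric chart.

\subsection{Outline of the Paper}
Sect.~\ref{pavings} is combinatorial. We define the height and bound it in Proposition~\ref{bounds}. In Sect.~\ref{setup} and Sect.~\ref{twists} we recall the degenerate abelian varieties and their theta functions. The main step is Proposition~\ref{generic} in Sect.~\ref{separation}. Theorems~\ref{main} and~\ref{criterion} are deduced in Sect.~\ref{proofs}. We construct the examples of Theorem~\ref{sharp} in Sect.~\ref{sharpness}, using a computation that is postponed to Appendix~\ref{appendix}.

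\subsection{Conventions and Notations}
The base field $k$ is algebraically closed, of any characteristic. Points are closed points. A space of sections of a line bundle $\cB$ \emph{separates} a finite subscheme $Z$ if it surjects onto $H^0(Z,\cB|_Z)$. We say that $\cB$ separates $Z$ if the space of all its sections does. A line bundle on a projective scheme is very ample if and only if it is globally generated and separates every subscheme of length two.

Throughout, $M$ is a lattice of rank $r$, and $Y\subset M$ is a subgroup of finite index. A \emph{paving} $\sP$ is a locally finite, face-to-face subdivision of $M_\R$ into polytopes with vertices in $M$, invariant under translation by $Y$. Its cells are closed, and the faces of a cell are cells. The \emph{carrier} $\car(\alpha)$ of a point $\alpha\in M_\R$ is the smallest cell containing it. If $\alpha$ is an interior point of a segment lying in a cell, then $\car(\alpha)$ contains the whole segment.

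A paving is \emph{symmetric} if it is invariant under $x\mapsto p-x$ for all $p\in M$. Composing two such maps, we see that it is then invariant under translation by $M$.

\section{The Height of a Paving}\label{pavings}
\subsection{The Irreducible Vectors}
Let $v$ be a vertex of $\sP$. For a cell $\sigma$ containing $v$, let $C_v(\sigma)$ be the cone generated by $\sigma-v$. These cones form a complete fan in $M_\R$.

\begin{definition}\label{height}
Let $u\in M$, and choose $\sigma\ni v$ with $u\in C_v(\sigma)$. Put
\[
\|u\|_v:=\min\{\lambda\geqslant0:\ u\in\lambda(\sigma-v)\}.
\]
We call $u$ \emph{irreducible at $v$} if it is nonzero and is not a sum of two nonzero elements of $M\cap C_v(\sigma)$. The \emph{height} $h(\sP)$ is the maximum of $1$ and of the numbers $\|u\|_v$, for all vertices $v$ and all $u$ irreducible at $v$.
\end{definition}

Neither $\|u\|_v$ nor irreducibility depends on $\sigma$, since both can be tested on the smallest cone of the fan containing $u$. The height is finite, because there are finitely many cells modulo $Y$. For a positive integer $n$, the point $v+u/n$ lies in a cell containing $v$ if and only if $\|u\|_v\leqslant n$. Moreover,
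\begin{equation}\label{openstar}
\|u\|_v<n\quad\Longrightarrow\quad v\in\car(v+u/n).
\end{equation}

\subsection{The Bounds}
Part a) below, with its proof, is the classical bound of \cite{EW}, \cite{LTZ}. We include the argument because we need the strict inequality, and because part b) continues it.

\begin{proposition}\label{bounds}
Let $\sP$ be a paving of $M_\R$.
\begin{itemize}
\item[a)] Either $h(\sP)=1$ or $h(\sP)<r-1$.
\item[b)] If $\sP$ is symmetric, then either $h(\sP)=1$ or $h(\sP)<r-2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u$ be irreducible at $v$, with $\|u\|_v>1$. After a translation, assume $v=0$. Choose an $r$-dimensional cell $\sigma\ni0$ with $u\in C_0(\sigma)$. Triangulate $\sigma$ into lattice simplices that contain no lattice points except their vertices. Then
\[
u=\sum_{i=1}^s a_iw_i,\qquad a_i>0,\quad s\leqslant r,
\]
where $0,w_1,\ldots,w_s$ are the vertices of a simplex $\Delta$ of the triangulation. If some $a_i\geqslant1$, irreducibility gives $u=w_i$, contrary to $\|u\|_0>1$. So the numbers $b_i:=1-a_i$ lie in $(0,1)$, and
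\[
\|u\|_0\leqslant\sum a_i\leqslant r-\sum b_i .
\]
The point $p:=\sum b_iw_i=\sum w_i-u$ belongs to $M$ and is not a vertex of $\Delta$. Hence $p\notin\Delta$, that is, $\sum b_i>1$. This proves a).

Now let $\sP$ be symmetric. We have to show that $\sum b_i>2$. Suppose not. Then $p/2\in\Delta$, and the face $\rho:=\car(p/2)$ of $\sigma$ contains every $w_i$. The map $x\mapsto p-x$ preserves $\sP$ and fixes $p/2$, so it preserves $\rho$. Therefore the lattice points $w_i^*:=p-w_i$ lie in $\sigma$.

We claim that
\begin{equation}\label{pairs}
b_1+b_i\leqslant1\qquad\text{for all } i\neq1.
\end{equation}
We have $w_i^*\neq w_1$, because $b_1\neq1$. So $\sigma-w_i^*$ and $\sigma-w_1$ are distinct $r$-dimensional cells containing $0$, and a hyperplane through $0$ separates their interiors. This gives an affine function $f$ with
\[
0\leqslant f\leqslant1\ \text{ on }\sigma,\qquad f(w_i^*)=0,\qquad f(w_1)=1.
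\]
In the identity
\[
f(w_i)+f(w_i^*)=2f(p/2)=f(w_1)+f(w_1^*),
\]
the left side is at most $1$ and the right side is at least $1$. Hence $f(w_i)=2f(p/2)=1$. The claim follows from
\[
1=2f(p/2)=\sum_jb_jf(w_j)+\Big(2-\sum_jb_j\Big)f(0)\geqslant b_1+b_i .
\]

Finally, $w_1^*=\sum_{i\neq1}b_iw_i-a_1w_1$ and $a_1a_i-b_1b_i=1-b_1-b_i$. Thus
\[
u-w_1=\frac{b_1}{a_1}\,w_1^*+\sum_{i\neq1}\frac{1-b_1-b_i}{a_1}\,w_i .
\]
By \eqref{pairs}, the nonzero lattice vector $u-w_1$ lies in $C_0(\sigma)$. This contradicts the irreducibility of $u$.
\end{proof}

\section{Theta Functions and Very Ampleness}\label{geometry}
\subsection{Degenerate Abelian Varieties: The Setup}\label{setup}
We take the description of these varieties by their uniformization as the definition. See \cite{AN}, \cite[Sect.~5]{Ale} and \cite[5.2]{Ols}.

\begin{definition}\label{dav}
A polarized projective scheme $(X,\cL)$ is a \emph{degenerate abelian variety} with paving $\sP$ if it is obtained from the following data.
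\begin{enumerate}
\item An abelian variety $A$ with an ample line bundle $\cM$, and an extension $G$ of $A$ by the torus $T$ with character lattice $M$. The extension corresponds to a homomorphism $M\to\Pic^0(A)$, written $m\mapsto\cO_m$.
\item A scheme $\tX$, locally of finite type, with a $G$-action, an equivariant morphism $\pi:\tX\to A$, and a $T$-linearized line bundle $\tL$. The orbits $O_\sigma$ are indexed by the cells of $\sP$. The closure $X_\sigma=\bigcup_{\tau\subset\sigma}O_\tau$ of $O_\sigma$ is the toric bundle
\[
\sheafproj_A\ \bigoplus_{n\geqslant0}\ \bigoplus_{m\in n\sigma\cap M}\cM^n\otimes\cO_m,
\]
on which $\tL$ is $\cO(1)$. The scheme $\tX$ is glued from the $X_\sigma$: a local section of a line bundle on $\tX$ is the same as a compatible family of local sections on the $X_\sigma$.
\item An action of $Y$ on $(\tX,\tL)$, commuting on $\tX$ with $G$. An element $y$ maps $X_\sigma$ to $X_{\sigma+y}$, and $y^*$ takes sections of $\tL^n$ of weight $m$ to sections of weight $m-ny$.
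\end{enumerate}
The pair $(X,\cL)$ is the quotient of $(\tX,\tL)$ by $Y$, and $\tX\to X$ is an \'etale $Y$-covering. The dimension of $X$ is $g=r+\dim A$.
\end{definition}

We place no condition on the gluing isomorphisms. We will use two facts, both read off from the toric bundles $X_\sigma$.

\smallskip
\noindent\textbf{(F1)} For $n\geqslant1$, let $\cM_{n,m}$ be the part of $\pi_*\tL^n$ of weight $m$. It restricts isomorphically to the part of weight $m$ on $X_\sigma$ if $m/n\in\sigma$, and to zero otherwise. So $\cM_{n,m}$ is a line bundle on $A$, algebraically equivalent to $\cM^n$. A section of weight $m$ vanishes on all but finitely many $X_\sigma$. It is nonzero at $x\in O_\tau$ if and only if $m/n\in\tau$ and the corresponding section of $\cM_{n,m}$ is nonzero at $\pi(x)$.

\smallskip
\noindent\textbf{(F2)} Let $v$ be a vertex, and let $U_v$ be the open set $\bigcup_{\sigma\ni v}O_\sigma$. Then $\cM_{n,nv}=\cM_{1,v}^n$, and $\tL^n=\pi^*\cM_{n,nv}$ on $U_v$. The fiber of $U_v$ over $b\in A$ is affine. Its coordinate ring has a basis $\{z^u\}_{u\in M}$, where $z^uz^{u'}$ is a nonzero multiple of $z^{u+u'}$ if $u,u'$ lie in a common cone $C_v(\sigma)$, and is zero otherwise. Let $s$ and $s_0$ generate $\cM_{n,nv+u}$ and $\cM_{n,nv}$ at $b$. On the fiber, $s/s_0$ is a nonzero multiple of $z^u$ if $\|u\|_v\leqslant n$, and is zero otherwise.

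\smallskip
In particular, the $z^u$ with $u$ irreducible at $v$ generate the coordinate ring of the fiber. They also form a basis of its cotangent space at the point where it meets $O_v$.

\subsection{The Twisted Theta Functions}\label{twists}
For $y\in Y$, the morphism $x\mapsto\pi(yx)-\pi(x)$ is $G$-invariant, hence constant. So $Y$ acts on $A$ by translations, and $\pi$ is equivariant. Every $\cN\in\Pic^0(A)$ admits a $Y$-linearization. Indeed, we can lift a basis of $Y$ to $\cN$, and the lifts commute because the theta group of $\cN$ is commutative \cite[\S23]{MumAV}.

Given $\cN$, fix a linearization. Multiplying it by a character $\chi\in\Hom(Y,k^*)$ and descending $\pi^*\cN$, we get a line bundle $P_{\cN,\chi}$ on $X$. Let $s$ be a finite sum of weight vectors in $H^0(\tX,\tL^n\otimes\pi^*\cN)$. By (F1), the series
\[
\vartheta_\chi(s):=\sum_{y\in Y}\chi(y)\,y^*s
\]
is locally finite. It descends to a section of $\cL^n\otimes P_{\cN,\chi}$.

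We say that a statement holds \emph{for general $P$} if, for all $\cN$ in a dense open subset of $\Pic^0(A)$, it holds for $P_{\cN,\chi}$ with $\chi$ in a dense open subset of $\Hom(Y,k^*)$. The second open set may depend on $\cN$. Finitely many such statements can be satisfied at once.

\begin{lemma}\label{moving}
Let $\Sigma\subset X$ be a finite set. For general $P$, some section of $\cL\otimes P^{-1}$ vanishes at no point of $\Sigma$.
\end{lemma}

\begin{proof}
We may replace $P^{-1}$ by $P$. Since $k$ is infinite, we may also assume that $\Sigma$ is one point. Lift it to $x\in O_\tau$, and let $v$ be a vertex of $\tau$. The line bundles $\cM_{1,v}\otimes\cN$ are the translates of the ample line bundle $\cM_{1,v}$, which has a nonzero section. So for general $\cN$ there is a section $s$ of $\tL\otimes\pi^*\cN$ of weight $v$ with $s(x)\neq0$. Then $\vartheta_\chi(s)(x)$ is a Laurent polynomial in $\chi$ with nonzero constant term. It is nonzero for general $\chi$.
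\end{proof}

For the abelian part we use a variant of the argument in \cite[\S17]{MumAV}.

\begin{lemma}\label{abelian}
Let $\cB$ be an ample, globally generated line bundle on $A$, and let $Z\subset A$ have length two. Then $\cB\otimes\cN$ separates $Z$ for general $\cN\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
The condition on $\cN$ is open, and the $\cB\otimes\cN$ are the translates of $\cB$. So if the lemma fails, the finite morphism $\psi$ defined by $|\cB|$ is constant on every translate of $Z$. Let $H\subset A$ be the finite subgroup scheme of translations that preserve $\psi$. Since $A$ is reduced, $H$ contains a translate of $Z$, and its order is greater than $1$.

The morphism $\psi$ factors through $A/H$. Thus $\cB$ is the pull-back of an ample line bundle $\cB'$ on $A/H$ with $h^0(\cB')\geqslant h^0(\cB)$. But Riemann--Roch gives $h^0(\cB)=|H|\cdot h^0(\cB')$, a contradiction.
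\end{proof}

\subsection{Separation by a General Twist}\label{separation}

\begin{proposition}\label{generic}
Let $a>h(\sP)$ be an integer, and let $Z\subset X$ have length two. For general $P$, the line bundle $\cL^a\otimes P$ separates $Z$.
\end{proposition}

\begin{proof}
Choose $\tZ\subset\tX$ mapping isomorphically onto $Z$. If $Z$ consists of two points that can be lifted to the same orbit, choose the lifts in this way. Fix a point $x$ of $\tZ$, say $x\in O_\tau$. Fix a linear function $\xi:M_\R\to\R$ that is injective on $M$, and let $v$ be the vertex of $\tau$ at which $\xi$ is largest.

Since $a\geqslant2$, all the line bundles $\cM_{a,m}\otimes\cN$ are globally generated \cite[\S17]{MumAV}. If $\pi$ embeds $\tZ$ in $A$, we require that $\cM_{a,av}\otimes\cN$ separate $\pi(\tZ)$. By Lemma~\ref{abelian}, this holds for general $\cN$. Fix such an $\cN$ and a linearization. Consider the following spaces of sections of $\tL^a\otimes\pi^*\cN$:
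\[
V_m:=H^0(A,\cM_{a,m}\otimes\cN),\qquad V:=\bigoplus_{m\in M}V_m,\qquad W:=\bigoplus_{v\in\car(m/a)}V_m .
\]

\smallskip
\emph{Step 1. If $\tZ\subset U_v$, then $W$ separates $\tZ$.}
If $\pi$ embeds $\tZ$, then $V_{av}\subset W$ already separates it, by (F2). Otherwise $\tZ$ lies in a fiber of $U_v\to A$. Let $u$ be irreducible at $v$. Then $\|u\|_v<a$, so $V_{av+u}\subset W$ by \eqref{openstar}. Trivialize the line bundle on the fiber by an element of $V_{av}$. By (F2), the restriction of $W$ then contains $1$ and a set of generators of the coordinate ring. Hence it separates $\tZ$.

\smallskip
\emph{Step 2. The Laurent polynomials.}
Choose a basis $\ell_1,\ell_2$ of the dual of $H^0(\tZ,\tL^a\otimes\pi^*\cN)$, where $\ell_1$ is evaluation at $x$. If $\tZ$ has a second point $x_2$, let $\ell_2$ be evaluation there. For $s\in V$, define
\[
F_i(s):=\sum_{y\in Y}\ell_i(y^*s)\,t^y\ \in k[Y].
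\]
The value of $F_i(s)$ at $\chi$ is $\ell_i(\vartheta_\chi(s))$, and its constant term is $\ell_i(s)$. If some determinant $F_1(s)F_2(s')-F_2(s)F_1(s')$ is nonzero, then $\vartheta_\chi(s)$ and $\vartheta_\chi(s')$ separate $Z$ for general $\chi$, and we are done.

Assume that all these determinants vanish. The map $F_1$ is nonzero on $V_{av}$. So there is an element $\varphi$ of the fraction field of $k[Y]$ with
\begin{equation}\label{ratio}
F_2(s)=\varphi\,F_1(s)\qquad\text{for all } s\in V .
\end{equation}
Let $\nu$ be the valuation of this field given by
\[
\nu\Big(\sum c_yt^y\Big)=\min\{\xi(y):c_y\neq0\}.
\]
Since $\xi$ is injective on $Y$, the residue field of $\nu$ is $k$. The residue of a Laurent polynomial with $\nu\geqslant0$ is its constant term. We have
\begin{equation}\label{integral}
\nu(F_1(s))\geqslant0\qquad\text{for all } s\in W .
\end{equation}
Indeed, let $s\in V_m\subset W$, and suppose that $s(yx)\neq0$. By (F1), the cell $\tau+y$ contains $m/a$. So it contains $\car(m/a)$, and in particular $v$. Thus $v-y\in\tau$, and $\xi(y)\geqslant0$ by the choice of $v$.

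\smallskip
\emph{Step 3. We have $\nu(\varphi)\geqslant0$ and $\tZ\subset U_v$.}
First let $\tZ$ be supported at $x$. Then $\tZ\subset U_v$. Take $s\in V_{av}$ with $s(x)\neq0$, so that $\nu(F_1(s))=0$. Locally over $A$, the section $s$ is a multiple of $\zeta^a$, where $\zeta$ generates $\cM_{1,v}$. If $v\notin\tau+y$, then $\zeta$ vanishes at $yx$. Since $a\geqslant2$, the section $s$ then vanishes on $y\tZ$. Therefore $F_2(s)$ involves only those $y$ with $v\in\tau+y$. It follows that $\nu(\varphi)=\nu(F_2(s))\geqslant0$.

Next let $\tZ=\{x,x_2\}$. The map $F_2$ is nonzero, so $\nu(\varphi)=\xi(y_0)$ for some $y_0\in Y$. Put $x':=y_0x_2$, say $x'\in O_{\tau'}$. The map $F':=t^{-y_0}F_2$ is attached to $x'$ in the same way as $F_1$ is attached to $x$, and
\[
\nu(F'(s))=\nu(F_1(s))\qquad\text{for all } s\in V .
\]
Let $w$ be any vertex of $\tau$, and put $m=(a-1)v+w$. The carrier of $m/a$ contains both $v$ and $w$. Take $s\in V_m$ with $s(x)\neq0$. Then $\nu(F_1(s))=0$ by \eqref{integral}, so $F'(s)$ has a nonzero constant term. This means $s(x')\neq0$. Hence $\tau'$ contains $m/a$, and therefore $w$.

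We have shown that $\tau\subset\tau'$. The same argument, starting from $x'$ and the vertex of $\tau'$ at which $\xi$ is largest, gives $\tau'\subset\tau$. So the two points of $Z$ can be lifted to one orbit. By our choice of $\tZ$, we have $x_2\in O_\tau$. Thus $\tau=\tau'=\tau+y_0$, which forces $y_0=0$. Both assertions follow.

\smallskip
\emph{Step 4. The contradiction.}
Let $c\in k$ be the residue of $\varphi$. Taking residues in \eqref{ratio} and using \eqref{integral}, we get $\ell_2(s)=c\,\ell_1(s)$ for all $s\in W$. So $W$ does not separate $\tZ$, contrary to Step 1.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $n>h(\sP)+1$, and let $Z\subset X$ have length two. By Proposition~\ref{generic} and Lemma~\ref{moving}, there is a $P$ such that $\cL^{n-1}\otimes P$ separates $Z$, and $\cL\otimes P^{-1}$ has a section vanishing at no point of $Z$. Multiplying by this section, we see that $\cL^n$ separates $Z$. We may assume $g>0$, so that every point lies in some such $Z$. Hence $\cL^n$ is globally generated and very ample.

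Now let $n<h(\sP)$. There is a vector $u$, irreducible at some vertex $v$, with $\|u\|_v>n$. Pull back the sections of $\cL^n$ to a fiber of $U_v\to A$. By (F2), none of them involves $z^u$. So they do not generate the first order jets of the fiber at the point where it meets $O_v$. Since $\tX\to X$ is \'etale, $\cL^n$ is not very ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case a) we have $n-1\geqslant\max\{2,r-1\}$, and in case b) we have $n-1\geqslant\max\{2,r-2\}$. Either way, $n-1>h(\sP)$ by Proposition~\ref{bounds}. Apply Theorem~\ref{criterion}.
\end{proof}

\begin{remark}
The groups $H^i(X,\cL^n)$ vanish for $i,n>0$ \cite[Theorem 5.4.1]{Ale}. By cohomology and base change, the same powers are relatively very ample in every flat projective family of degenerate abelian varieties.
\end{remark}

\section{Sharpness of the Bounds}\label{sharpness}
\subsection{The Congruence Obstruction}
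In this section $A$ is a point, so that $r=g$. The following lemma generalizes Example~\ref{nodal}.

\begin{lemma}\label{obstruction}
Suppose that $u\neq u'$ are both irreducible at a vertex $v$, and that $u-u'\in nY$. Then $\cL^n$ is not very ample.
\end{lemma}

\begin{proof}
By Theorem~\ref{criterion}, we may assume $\|u\|_v,\|u'\|_v\leqslant n$. A section of $\cL^n$ is a $Y$-invariant section of $\tL^n$. An element of $Y$ carries its component of weight $nv+u$ to its component of weight $nv+u'$. So, in the expansion (F2) on $U_v$, the coefficient of $z^u$ vanishes if and only if that of $z^{u'}$ does. But $z^u$ and $z^{u'}$ are part of the monomial basis of the cotangent space at the point $O_v$. Hence the sections of $\cL^n$ do not generate the first order jets there.
\end{proof}

We also need the existence statement of Mumford's construction (\cite{Mum72}, \cite{AN}, \cite[Sect.~5]{Ale}). Let $Y\subset M$ have finite index, and let $\sP$ be the Delaunay decomposition of the lattice $Y$ for a positive definite rational quadratic form. Then there is a flat polarized family over $k[[t]]$ whose generic fiber is an abelian variety with $h^0(\cL)=[M:Y]$, and whose special fiber is a degenerate abelian variety with data $(M,Y,\sP)$ and $A=0$.

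Recall that a simplex with vertices in $Y$ is a Delaunay cell if some quadratic function, with the given quadratic part, vanishes at its vertices and is positive at all other points of $Y$.

\subsection{The Examples}\label{examples}
Let $e_0,\ldots,e_g$ be the standard basis of $\R^{g+1}$, and let $\sigma$ be its convex hull. Choose integers $m>c\geqslant1$ such that $\varepsilon:=(g-2+c)/m$ is an integer. Define
\[
w:=\frac1m(\underbrace{1,\ldots,1}_{g-1},c,-1),\qquad \Lambda:=\Z^{g+1}+\Z w,\qquad M:=\Big\{x\in\Lambda:\sum x_j=0\Big\}.
\]
The coordinates of $w$ add up to $\varepsilon$. The root lattice $M_0:=M\cap\Z^{g+1}$ has index $m$ in $M$.

\begin{lemma}\label{simplex}
Let $M_0\subset Y\subset M$, and let $\sP$ be a paving that has $\sigma-e_0$ as a cell. Then $\cL^{g-\varepsilon}$ is not very ample.
\end{lemma}

\begin{proof}
Put $n=g-\varepsilon$, and
\[
p:=(1,\ldots,1,0)-w=\Big(1-\frac1m,\ \ldots,\ 1-\frac1m,\ 1-\frac cm,\ \frac1m\Big)\in\Lambda .
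\]
The coordinates of $p$ lie in $(0,1)$ and add up to $n$. For $i=0,1$, the simplex $\sigma-e_i$ is a cell of $\sP$ containing $0$. Its cone at $0$ is defined by $x_j\geqslant0$ for $j\neq i$. So it contains the vector $u_i:=p-ne_i\in M$.

We claim that $u_i$ is irreducible at $0$. Write it as a sum of two lattice vectors of the cone. Their last coordinates are nonnegative multiples of $1/m$ with sum $1/m$. So one summand has last coordinate $0$, and therefore lies in $M_0$. Its coordinates of index $j\neq i$ are integers in $[0,1)$. Hence this summand is zero, as claimed.

Since $u_0-u_1=n(e_1-e_0)\in nY$, Lemma~\ref{obstruction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For a), take $c=1$ and $m=g-1$, so that $\varepsilon=1$. Let $Y=M_0$, of index $g-1$ in $M$. The function $\sum x_j(x_j-1)$ is nonnegative on $\Z^{g+1}$, and its zeros there with $\sum x_j=1$ are the $e_j$. So $\sigma-e_0$ is a Delaunay cell of $Y$. Mumford's construction and Lemma~\ref{simplex} give the example.

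For b), take $m=\lfloor g/2\rfloor$, with $c=1$ if $g$ is odd and $c=2$ if $g$ is even. Then $m>c$ and $\varepsilon=2$. Let $Y=M$. By Lemma~\ref{delaunay} in Appendix~\ref{appendix}, $\sigma-e_0$ is a Delaunay cell of $M$ for a positive definite rational form. We conclude as before.
\end{proof}

\begin{remark}
Taking products with principally polarized abelian varieties, we see that both bounds of Theorem~\ref{main} are optimal for every pair $(g,r)$. For small $r$, use products of the nodal curve of Example~\ref{nodal}.
\end{remark}

\appendix
\section{A Family of Delaunay Simplices}\label{appendix}
Delaunay simplices whose volume grows linearly with the dimension are known; see Erdahl--Rybnikov \cite{ER} and the references there. Ours are of this kind. We verify the Delaunay property directly, because Lemma~\ref{simplex} depends on the exact form of the lattice.

Let $g\geqslant5$ and $m=\lfloor g/2\rfloor$. Let $c=1$ for odd $g$ and $c=2$ for even $g$, and define $\Lambda$ as in Sect.~\ref{examples}. Choose a rational number $\lambda$ with
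\[
\frac{3(m-1)}{m+1}<\lambda<3 .
\]
In particular $\lambda>1$.

\begin{lemma}\label{delaunay}
The function
\[
Q(x):=\sum_{j=0}^{g-1}x_j(x_j-1)+\lambda\,x_g(x_g-1)
\]
vanishes at $e_0,\ldots,e_g$, and is positive at every other $x\in\Lambda$ with $\sum x_j=1$.
\end{lemma}

\begin{proof}
The statement is clear for $x\in\Z^{g+1}$. Otherwise
\[
x\equiv(\theta,\ldots,\theta,c\theta,-\theta)\pmod{\Z^{g+1}}
\]
for some $\theta$ with $1/m\leqslant\theta<1$. Adding $2(1-\theta)(\sum x_j-1)=0$ to $Q$, we get
\[
Q(x)=\sum_{j=0}^{g-1}q(x_j)+q'(x_g)-2(1-\theta),
\]
where
\[
q(z)=z(z+1-2\theta),\qquad q'(z)=\lambda z(z-1)+2(1-\theta)z .
\]
The minimum of $q$ on $\theta+\Z$ is $\theta(1-\theta)$, attained at $\theta$ and $\theta-1$. On $2\theta+\Z$ the values of $q$ are $i(i+2\theta-1)$ with $i\in\Z$, and these are nonnegative. Therefore
\[
\sum_{j=0}^{g-1}q(x_j)\geqslant N\theta(1-\theta),
\]
where $N=g$ for odd $g$ and $N=g-1$ for even $g$. In both cases $N\geqslant5$ and $N\geqslant2m-1$.

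The convex function $q'$ has its real minimum at $1/2-(1-\theta)/\lambda$. This point lies between $\theta-1/2$ and $1/2$. So the nearest element of $-\theta+\Z$ is $-\theta$ or $1-\theta$, and it suffices to substitute these two values for $x_g$ in our lower bound.

For $1-\theta$, the lower bound is
\[
(N-\lambda-2)\,\theta(1-\theta)>0 .
\]
For $-\theta$, it is
\[
(1-\theta)\Big((N-2)\theta+\lambda\theta\,\frac{1+\theta}{1-\theta}-2\Big).
\]
The second factor increases with $\theta$. At $\theta=1/m$ it is at least
\[
\frac{2m-3}{m}+\frac{\lambda(m+1)}{m(m-1)}-2 ,
\]
which is positive by the choice of $\lambda$.
\end{proof}

\end{document}
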